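\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}_+}
\newcommand{\ft}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\at}{\mathrm{at}}

\numberwithin{equation}{section}

\begin{document}

\title[Fourier moduli and the degree]
{Fourier moduli, Brownian regularity, and the degree of circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the Fourier coefficients of a continuous map of the circle must decay for their moduli to determine its degree. Given any $\omega$ increasing to infinity, we construct two continuous maps of different degrees with $|\ft f(n)|=|\ft g(n)|=O(\omega(|n|)/|n|)$. Their $L^1$ modulus of continuity is $O(h\,\omega(1/h))$, so they come arbitrarily close to having bounded variation. Neither bound is possible for bounded $\omega$. It follows that the degree can be heard in $H^s(\T)$ if and only if $s\ge\frac12$. More generally, for $p>\frac32$, it can be heard in the Fourier-Besov space $\ft b^s_{p,q}(\T)$ if and only if $s\geq 1-\frac1p$, which is the endpoint regularity of Brownian motion. We also find the threshold in the Besov spaces $B^s_{p,q}(\T)$ with $p<3$.
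\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The study of the degree by Fourier series began in 1995, when Brezis, prompted by a question of Gelfand, observed that a smooth map $f:\T\to S^1$ satisfies
\begin{equation}\label{deg}
\deg f=\sum_{n\in\Z}n|\ft f(n)|^2 .
\end{equation}
The series converges absolutely on $H^{1/2}(\T)$. Boutet de Monvel and Gabber had already defined a degree on this space (see the appendix of \cite{BGP}), and Brezis and Nirenberg \cite{BN} extended the theory to VMO. Since \eqref{deg} involves only the moduli of the coefficients, Brezis asked whether these moduli determine the degree of less regular maps, that is, whether one can ``hear'' the degree; see \cite{B1,B2}. Korevaar \cite{Ko} proved \eqref{deg} for continuous maps of bounded variation, and showed that symmetric and Abel summation can fail for continuous maps. Kahane \cite{K1,K2} recovered the degree by Riemann summation for H\"older exponents above $\frac13$, and Brezis \cite{B1} noted that the argument covers $W^{1/3,3}$. In the opposite direction, Bourgain and Kozma \cite{BK} constructed two continuous maps with the same Fourier moduli and different degrees. Recently, Cieszy\'nski \cite{C} showed that no linear summation process recovers the degree in the H\"older classes below $\frac13$, and Frank and Ivanisvili \cite{FI} proved the same at the exponent $\frac13$. These two results exclude summation formulas, but they do not produce maps with equal moduli.

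Bourgain and Kozma left open how regular such a pair of maps can be. They describe their example as highly singular and doubt that their method could optimize it. We know of no published example with any positive Sobolev regularity. Conditions such as $f\in H^s$ or $\ft f(n)=O(|n|^{-s})$ are of particular interest here, because they can be checked from the moduli themselves. In this paper we find the exact threshold for conditions of this kind. Decay of order $1/|n|$ suffices, and any regular weakening of it does not. In particular, the exponent $\frac12$ cannot be lowered in the Sobolev scale, and Korevaar's hypothesis of bounded variation is sharp in terms of the $L^1$ modulus of continuity.

The same threshold, and the Fourier-Besov scale in which we state it, appear in the work of B\'enyi and Oh \cite{BO} on the Fourier side regularity of Brownian motion. They showed that, at its endpoint regularity, the normalized dyadic blocks of the Fourier-Wiener series converge to a nonzero constant. Thus a continuous function can carry a fixed mass through every dyadic block, as a jump does. In our construction, a similar mass cancels the degree in \eqref{deg}. We begin with a plane curve that has one jump, and we repeatedly split each jump into two smaller ones with the same sum of squares. The mass at high frequencies is conserved, while the curve becomes continuous in the limit. At each step, a Wiener-Hopf equation restores the exact symmetry of the spectrum. A finite number of copies of the curve are then lifted to the circle. In this last step most of the spectrum is handled by keeping different pieces on disjoint sets of frequencies, a device also used in \cite{BK}. The concentration of oscillations on very small sets has an analogue in the nonconservative $H^{1/2-}$ Euler flows of Buckmaster, Masmoudi, Novack, and Vicol \cite{BMNV}, although we do not use their method.

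The results are stated in Section \ref{S2}. The construction occupies Section \ref{S3} and Appendix \ref{ApA}.

\subsection{Function spaces}

Let $\T=\R/2\pi\Z$ and $\ft f(n)=\frac1{2\pi}\int_\T f(x)e^{-inx}dx$. On the line we put $\ft g(\xi)=\int_\R g(y)e^{-i\xi y}dy$. In both cases, $\Delta_hf=f(\cdot+h)-f$. We write $|n|\sim2^j$ for $2^{j-1}<|n|\le2^j$ if $j\ge1$, and for $|n|\le1$ if $j=0$. Let $P_j$, $j\geq0$, be the usual smooth Littlewood-Paley projections. For $s\in\R$ and $1\le p,q\le\infty$, the {\it Besov} and {\it Fourier-Besov} norms are
\[
\|f\|_{B^s_{p,q}}=\big\|2^{js}\|P_jf\|_{L^p}\big\|_{\ell^q_j},
\qquad
\|f\|_{\ft b^s_{p,q}}=\big\|2^{js}\|\ft f(n)\|_{\ell^p(|n|\sim2^j)}\big\|_{\ell^q_j}.
\]
These scales contain the Sobolev spaces $H^s=\ft b^s_{2,2}$, the Fourier-Lebesgue spaces $\mathcal FL^{s,p}=\ft b^s_{p,p}$, and the spaces $W^{s,p}=B^s_{p,p}$ for $0<s<1$ and $p<\infty$. Recall that $f\in L^2$ belongs to $\ft b^{1/2}_{2,\infty}$ if and only if $\|\Delta_hf\|_{L^2}^2=O(|h|)$.

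We say that {\it the degree can be heard} in a class $X$ if any two continuous maps $f,g:\T\to S^1$ in $X$ with $|\ft f(n)|=|\ft g(n)|$ for all $n\in\Z$ have the same degree.

\subsection{Brownian motion and jumps}

Consider the Brownian loop
\[
Z(x)=\sum_{n\ne0}\frac{g_n}{n}e^{inx},
\]
where the $g_n$ are independent standard complex Gaussian variables. Let $p<\infty$. By \cite[Theorem 2.1]{BO}, $Z\in\ft b^s_{p,\infty}$ almost surely when $s\le1-\frac1p$, and $Z\notin\ft b^s_{p,\infty}$ almost surely for larger $s$. At $s=1-\frac1p$, the index $q=\infty$ cannot be replaced by a finite one, because the averages $2^{-j}\sum_{|n|\sim2^j}|g_n|^p$ have a positive limit.

Functions with jumps lie on the same endpoint. If $a$ is piecewise linear and compactly supported, with jumps $\lambda_x$, then
\begin{equation}\label{mass}
\lim_{h\to0}|h|^{-1}\|\Delta_ha\|_{L^2}^2=\sum_x\lambda_x^2 .
\end{equation}
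This is the quantity that our iteration conserves.

\section{Hearing the degree}\label{S2}

\subsection{Riemann summation}

We first recall Kahane's argument \cite{K1,K2}, on which all the positive statements below rest. Let $f=e^{i\phi}$ be continuous. The mean of $\Delta_h\phi$ over $\T$ is $h\deg f$, while Parseval's identity gives
\[
\sum_n|\ft f(n)|^2\sin(nh)=\frac1{2\pi}\int_\T\sin(\Delta_h\phi)\,dx .
\]
For small $h$ we have $|\Delta_h\phi|\le\frac\pi2|\Delta_hf|$. Since $|\sin t-t|\le|t|^3/6$, we obtain
\begin{equation}\label{kahane}
\Big|\sum_n|\ft f(n)|^2\,\frac{\sin(nh)}h-\deg f\Big|\lesssim|h|^{-1}\|\Delta_hf\|_{L^3}^3 .
\end{equation}

\medskip
\noindent{\it Besov spaces:}
Suppose that $f\in B^{1/p}_{p,\infty}$ for some $1\le p<3$. Continuity implies $\|P_jf\|_{L^\infty}\to0$, so
\[
\|P_jf\|_{L^3}^3\le\|P_jf\|_{L^\infty}^{3-p}\|P_jf\|_{L^p}^p=o(2^{-j}).
\]
Hence $\|\Delta_hf\|_{L^3}\lesssim\sum_j\min(1,2^j|h|)\|P_jf\|_{L^3}=o(|h|^{1/3})$. By \eqref{kahane}, the degree can be heard in $B^{1/p}_{p,\infty}$. The case $p=1$ includes maps of bounded variation.

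\medskip
\noindent{\it Fourier-Besov spaces:}
For $\frac32<p\le2$, the Hausdorff-Young inequality gives $\ft b^{1-1/p}_{p,\infty}\subset B^{1/p'}_{p',\infty}$, and $2\le p'<3$. For $2<p\le\infty$, H\"older's inequality on each block gives $\ft b^{1-1/p}_{p,\infty}\subset B^{1/2}_{2,\infty}$. Thus the degree can be heard in $\ft b^{1-1/p}_{p,\infty}$ for every $p>\frac32$.

\subsection{The threshold}

Our first theorem says that these conditions are optimal.

\begin{theorem}\label{main}
Let $s\in\R$ and $1\le q\le\infty$.
\begin{itemize}
\item[\textup{(a)}] If $\frac32<p\le\infty$, the degree can be heard in $\ft b^s_{p,q}(\T)$ if and only if $s\ge1-\frac1p$. In particular, it can be heard in $H^s(\T)$ if and only if $s\ge\frac12$.
\item[\textup{(b)}] If $1\le p<3$, the degree can be heard in $B^s_{p,q}(\T)$ if and only if $s\ge\frac1p$.
\item[\textup{(c)}] Let $\omega:(0,\infty)\to[1,\infty)$ be nondecreasing. The degree can be heard in the class of maps with $\ft f(n)=O(\omega(|n|)/|n|)$ if and only if $\omega$ is bounded.
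\end{itemize}
The ``only if'' statements in \textup{(a)} and \textup{(b)} hold for all $1\le p\le\infty$.
\end{theorem}

Together with the result of Brezis for $W^{1/3,3}$, this shows that, for $1\le p\le3$ and $0<s<1$, the degree can be heard in $W^{s,p}$ exactly when $sp\ge1$.

\begin{remark}
Brownian motion sits on the threshold in (a), on the side where the degree can be heard. Let $f(x)=e^{i(dx+\Re Z(x))}$ with $d\in\Z$. The endpoint result of \cite{BO} gives $\|\Delta_hf\|_{L^2}^2=O(|h|)$ almost surely, that is, $f\in\ft b^{1/2}_{2,\infty}$. This property depends only on the moduli. Hence, almost surely, every continuous $g:\T\to S^1$ with $|\ft g|=|\ft f|$ has degree $d$.
\end{remark}

\begin{remark}
The corresponding question in $C^{0,\alpha}$ with $\alpha\le\frac13$, and in $W^{1/p,p}$ with $p>3$, is \cite[Open Problem 5.5]{B2}. We do not treat it here. H\"older examples could not yield Theorem \ref{main}. Indeed, if $f\in C^{0,\alpha}\cap H^s$ with $0<\alpha<1$ and $\alpha+2s\ge1$, then $\|\Delta_hf\|_{L^3}^3\lesssim|h|^\alpha\|\Delta_hf\|_{L^2}^2=o(|h|)$, and \eqref{kahane} recovers the degree. Thus a counterexample in $C^{0,1/3}$ cannot lie in $H^{1/3}$, and one that lies in every $H^s$, $s<\frac12$, cannot consist of two H\"older continuous maps.
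\end{remark}

All the negative statements come from the following construction, which is the main result of the paper.

\begin{theorem}\label{sym}
Let $\omega:(0,\infty)\to[1,\infty)$ be nondecreasing and unbounded, and let $d\in\Z$. There exists a continuous map $f:\T\to S^1$ of degree $d$ such that
\begin{equation}\label{even}
|\ft f(n)|=|\ft f(-n)|\quad\text{for all }n\in\Z,
\end{equation}
and, for some constant $C$,
\begin{equation}\label{mod}
\|\Delta_hf\|_{L^1}\le C|h|\,\omega(1/|h|)\quad\text{for all }h\ne0 .
\end{equation}
\end{theorem}

By \eqref{even}, the maps $f$ and $\overline f$ have the same Fourier moduli, and their degrees are $d$ and $-d$. Multiplying both by $e^{ilx}$, we obtain any two degrees of the same parity. The proof of Theorem \ref{sym} is given in Section \ref{S3}.

\begin{proof}[Proof of Theorem \ref{main}]
The ``if'' statements follow from the previous subsection and the inclusions between the spaces. For (c), note that $\ft f(n)=O(1/|n|)$ means $f\in\ft b^1_{\infty,\infty}$.

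For the converse, take $f$ from Theorem \ref{sym} with $d=1$, and $g=\overline f$. The choice $h=\pi/n$ in \eqref{mod} gives $|\ft f(n)|\lesssim\omega(|n|)/|n|$, which proves (c). Now let $\omega(t)=\log(e+t)$. Then
\[
\|\ft f(n)\|_{\ell^p(|n|\sim2^j)}\lesssim(j+1)2^{-j(1-1/p)},
\]
so $f,g\in\ft b^s_{p,q}$ whenever $s<1-\frac1p$. For $j\ge1$, the operator $P_j$ is convolution on $\R$ with $2^j\varphi(2^j\cdot)$, where $\varphi$ is a Schwartz function of mean zero. Hence \eqref{mod} gives $\|P_jf\|_{L^1}\lesssim(j+1)2^{-j}$. Interpolating with $\|P_jf\|_{L^\infty}\lesssim1$, we find that $f\in B^s_{p,q}$ whenever $s<\frac1p$. The same estimates apply to $g$.
\end{proof}

\section{Maps with symmetric spectrum}\label{S3}

If $f=f_1+if_2$ with $f_1,f_2$ real, then
\begin{equation}\label{im}
|\ft f(n)|^2-|\ft f(-n)|^2=4\Im\big(\ft f_1(n)\overline{\ft f_2(n)}\big).
\end{equation}
The right-hand side vanishes if $f_2$ is the convolution of $f_1$ with an even real measure. We first use this observation to build a plane curve $(a,b)$ that runs along the coordinate axes, except for one prescribed arc. In Subsection \ref{SS:lift} we lift that curve to the circle.

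\subsection{Causal measures and a Wiener-Hopf equation}

Let $\M$ be the convolution algebra of finite real measures on $\R$, with the total variation norm $\|\cdot\|$. The real space $L^1(\R)$ is an ideal in $\M$. Let $\M_+$ be the subalgebra of measures supported in $[0,\infty)$, and put $\Lap\mu(z)=\int e^{-zy}d\mu(y)$ for $\mu\in\M_+$. We write $\check\mu$ for the reflection of $\mu$, $\mu_R$ for its image under $y\mapsto y/R$, and $\one$ for the indicator of $[0,\infty)$. Functions of bounded variation are taken to be right-continuous. We denote the absolutely continuous part of $a'$ by $a'_\ac$.

We need the following classical result; see \cite{PW} and \cite[Chapter 2, Theorem 4.1]{GLS}.

\begin{proposition}[Paley-Wiener]\label{PW}
Let $k\in L^1\cap\M_+$. If $1+\Lap k(z)\ne0$ for $\Re z\ge0$, then $\delta_0+k$ is invertible in $\M_+$.
\end{proposition}

Call a real function $a$ of bounded variation {\it outer} if it is supported in $[0,4]$ and the measure $a+a'$ is invertible in $\M_+$. The next lemma, a version of the Wiener-Hopf method, allows us to prescribe an even convolution of such a function on $[0,4]$.

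\begin{lemma}\label{WH}
Let $a$ be outer, and put $\kappa=a+a'$.
\begin{itemize}
\item[\textup{(i)}] If $K\in L^1$ is even, then $\int(K*a)\,da=0$.
\item[\textup{(ii)}] Let $g\in W^{1,1}(\R)$ be real, with $\int g\,da=0$. There is an even real $K\in L^1$, supported in $[-4,4]$, such that $K*a=g$ on $[0,4]$ and
\[
\|K\|_{L^1}\le2\|\kappa\|\,\|\kappa^{-1}\|^2\,\|g\|_{W^{1,1}} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Fubini's theorem, the integral equals $\int K(t)(\check a*a)'(t)\,dt$, and $\check a*a$ is even.

(ii) Let $E(y)=e^{-y}\one(y)$. Then $E+E'=\delta_0$, so $\kappa*E=a$. Define
\[
G(y)=(\check\kappa*g)(y)=\int g(y+t)\,d\kappa(t),\qquad c(y)=(G+G')(|y|).
\]
The function $c$ is even, and $\|c\|_{L^1}\le2\|\kappa\|\|g\|_{W^{1,1}}$. We claim that $c*E=G$ on $[0,\infty)$. Both sides are absolutely continuous solutions of $w+w'=c$ there, so it suffices to compare their values at $0$. We have
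\[
\int_0^\infty e^{-y}G\,dy=\int g\,(\kappa*E)\,dy=\int ga\,dy=\int ga\,dy+\int g\,da=G(0).
\]
Integration by parts therefore gives
\[
(c*E)(0)=\int_0^\infty e^{-y}(G+G')\,dy=2\int_0^\infty e^{-y}G\,dy-G(0)=G(0),
\]
as claimed.

Let $\rho=\kappa^{-1}$ and $K^*=\rho*\check\rho*c$. This function is even, and $K^* *a=\check\rho*(c*E)$. Since $\check\rho$ is supported in $(-\infty,0]$, the restriction of $\check\rho*w$ to $[0,\infty)$ depends only on that of $w$. Hence $K^* *a=\check\rho*G=g$ on $[0,\infty)$. Finally, the values of $K^* *a$ on $[0,4]$ involve only the values of $K^*$ on $[-4,4]$. We take $K$ to be the restriction of $K^*$ to this interval.
\end{proof}

\subsection{Splitting of jumps}

Define
\[
a_0(y)=\begin{cases}1,&0\le y\le2,\\ 3-y,&2\le y\le3,\\ 0,&\text{otherwise},\end{cases}
\qquad
b_*(y)=\frac2\pi\begin{cases}\sqrt{1-(3-y)^2},&2\le y\le3,\\ 4-y,&3\le y\le4,\\ 0,&\text{otherwise}.\end{cases}
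\]
On $[2,4]$, the curve $(a_0,b_*)$ goes from $(1,0)$ to the vertical axis along a quarter of an ellipse of area $2$, and then descends to the origin. The aim of this subsection is the following statement.

\begin{proposition}\label{curve}
Let $\omega$ be as in Theorem \ref{sym}. There are continuous real functions $a,b$ on $\R$, supported in $[-5,8]$, with the following properties.
\begin{itemize}
\item[\textup{(i)}] $0\le a\le1$, $(a,b)=(a_0,b_*)$ on $[2,4]$, and $ab=0$ outside $(2,4)$.
\item[\textup{(ii)}] $\ft a(\xi)\overline{\ft b(\xi)}$ is real for every $\xi\in\R$.
\item[\textup{(iii)}] Each of $a$, $b$, and $\sqrt{a(1-a)}$ satisfies \eqref{mod} on $\R$.
\end{itemize}
\end{proposition}

We obtain $a$ and $b$ as limits of functions with jumps. Call a pair $(a,K)$ {\it admissible} if it satisfies the following conditions.
\begin{itemize}
\item[(A1)] The function $a$ is outer and piecewise linear, with finitely many pieces. Moreover, $0\le a\le1$, and $a=a_0$ on $[1,\infty)$.
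\item[(A2)] The set $X$ of discontinuities of $a$ lies in $[0,1)$. For some $r>0$ and every $x\in X$, we have $a=0$ on $[x-r,x)$ and $a=\lambda_x>0$ on $[x,x+r]$. The constants $\lambda_x$ satisfy $\sum_{x\in X}\lambda_x^2=1$.
\item[(A3)] The function $K\in L^1$ is real and even, with compact support in $(-5,5)$. The function
\[
b:=K*a-a
\]
satisfies $b=b_*$ on $[2,4]$ and $ab=0$ on $[0,2]$.
\end{itemize}
Since $K*a\in W^{1,1}$, the jumps of $b$ are the numbers $-\lambda_x$.

The normalization of the mass \eqref{mass} in (A2) is exactly the solvability condition of Lemma \ref{WH}. To see this, let $a$ satisfy (A1) and (A2). Let $b$ be any function of bounded variation with $b=b_*$ on $[2,4]$ and $ab=0$ on $[0,2]$. The total increment of $a^2$ is zero, so $\int aa'_\ac=-\frac12\sum\lambda_x^2$. Also, $b=0$ on $X$, and $a'_\ac=0$ almost everywhere on $\{a=0\}$. Hence
\begin{equation}\label{area}
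\int(a+b)\,da=\sum_{x\in X}\lambda_x^2-\frac12\sum_{x\in X}\lambda_x^2-\int_2^3b_*\,dy=0 .
\end{equation}

\begin{lemma}\label{start}
There is $K_0$ such that $(a_0,K_0)$ is admissible.
\end{lemma}

\begin{proof}
Let $\nu$ be the indicator of $[2,3]$. Then $a_0+a_0'=\delta_0+a_0-\nu$. Its Laplace transform is $(1+z)(1-\Lap\nu(z))/z$. This is nonzero for $\Re z\ge0$, $z\ne0$, because $|\Lap\nu(z)|<1$ there. Its value at $z=0$ is $\int a_0>0$. By Proposition \ref{PW}, $a_0$ is outer, and (A1) and (A2) hold. Now let $g\in W^{1,1}(\R)$ agree with $a_0+b_*$ on $[0,4]$. By \eqref{area}, Lemma \ref{WH}\,(ii) applies to $g$ and provides $K_0$.
\end{proof}

Each jump will be replaced by a rescaled copy of a fixed profile, which is constructed in Appendix \ref{ApA}.

\begin{lemma}\label{profile}
There are $\alpha\in\M_+$ and an even real $L\in L^1$ such that
\[
\beta=\alpha+L*\alpha,\qquad u(y)=\alpha((-\infty,y]),\qquad v(y)=\beta((y,\infty))
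\]
have the following properties.
\begin{itemize}
\item[\textup{(i)}] $\alpha$ is invertible in $\M_+$, and $\alpha(\R)=\beta(\R)=1$.
\item[\textup{(ii)}] $u$ is piecewise linear, $0\le u\le1$, and $u=1$ on $[5,\infty)$. Its only discontinuities are $0$ and $4$. It vanishes on an interval to the left of each of them, and equals $\frac{12}{13}$ and $\frac5{13}$, respectively, on an interval to the right.
\item[\textup{(iii)}] $uv=0$ on $\R$.
\end{itemize}
\end{lemma}

Put $U=u-\one$ and $V=v-1+\one$. These functions have bounded variation and tend to zero at $\pm\infty$, and $\supp U\subset[0,5]$. Their sum is absolutely continuous, since $(U+V)'=\alpha-\beta\in L^1$.

\begin{lemma}\label{step}
Let $(a,K)$ be admissible, with largest jump $\lambda$. For every sufficiently large $R$, there is an admissible pair $(a^\sharp,K^\sharp)$ with largest jump $\frac{12}{13}\lambda$ such that, with $b^\sharp=K^\sharp*a^\sharp-a^\sharp$,
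\begin{equation}\label{sup}
\|a^\sharp-a\|_{L^\infty}\le\lambda,\qquad\|b^\sharp-b\|_{L^\infty}\le(1+\|V\|_{L^\infty})\lambda .
\end{equation}
Moreover, as $R\to\infty$, each of the differences
\begin{equation}\label{diff}
a^\sharp-a,\qquad b^\sharp-b,\qquad\sqrt{a^\sharp(1-a^\sharp)}-\sqrt{a(1-a)}
\end{equation}
tends to zero in $L^1$, while its total variation remains bounded.
\end{lemma}

\begin{proof}
Decrease $r$ in (A2) so that the intervals $[x-r,x+r]$, $x\in X$, are disjoint and lie in $(-1,1)$. Let $\chi:\R\to[0,1]$ be smooth, supported in $(-r,r)$, and equal to $1$ on $[-r/2,r/2]$. For $R>10/r$, define
\begin{align*}
a^\sharp(y)&=a(y)+\sum_{x\in X}\lambda_xU(R(y-x)),\\
b^\flat(y)&=b(y)+\sum_{x\in X}\lambda_x\chi(y-x)V(R(y-x)).
\end{align*}
We will choose $K^\sharp$ so that $b^\sharp=b^\flat$ on $[0,4]$. In this proof, $g_1\approx g_2$ means that $\|(g_1-g_2)'\|\to0$ as $R\to\infty$. For functions supported in a fixed interval, this implies that $g_1-g_2\to0$ uniformly and in $L^1$.

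\medskip
\noindent{\it Step 1: the pointwise conditions.}
On $[x-r,x+r]$ we have $a^\sharp=\lambda_xu(R(\cdot-x))$. Thus the jump $\lambda_x$ is replaced by the jumps $\frac{12}{13}\lambda_x$ and $\frac5{13}\lambda_x$. Since $12^2+5^2=13^2$, the function $a^\sharp$ satisfies (A2). It also satisfies (A1), except possibly for being outer.

On $[x,x+r]$ we have $b=0$, so $b^\flat=\lambda_x\chi(\cdot-x)v(R(\cdot-x))$ there. Lemma \ref{profile}\,(iii) now shows that $a^\sharp b^\flat=0$ on $[0,2]$. Clearly $b^\flat=b_*$ on $[2,4]$. Finally,
\begin{equation}\label{ac}
a^\sharp+b^\flat=K*a+\sum_{x\in X}\lambda_x\chi(\cdot-x)(U+V)(R(\cdot-x))\in W^{1,1}(\R).
\end{equation}

\medskip
\noindent{\it Step 2: comparison with convolutions.}
We claim that
\begin{equation}\label{conv}
a*\alpha_R\approx a^\sharp,\qquad b*\beta_R\approx b^\flat .
\end{equation}
Since $a'=\sum\lambda_x\delta_x+a'_\ac$ and $U'=\alpha-\delta_0$, we have
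\[
(a*\alpha_R-a^\sharp)'=a'_\ac*\alpha_R-a'_\ac .
\]
This tends to zero in $L^1$, because $\alpha(\R)=1$. In the same way, $b'=-\sum\lambda_x\delta_x+b'_\ac$ and $V'=\delta_0-\beta$ give
\[
b*\beta_R\approx b+\sum_{x\in X}\lambda_xV(R(\cdot-x)).
\]
We also have $(1-\chi)V(R\,\cdot)\approx0$, since the supremum and the variation of $V$ on $\{|y|\ge Rr/2\}$ tend to zero. This proves \eqref{conv}.

Let $\kappa=a+a'$ and $\kappa^\sharp=a^\sharp+(a^\sharp)'$. By \eqref{conv}, $\|\kappa^\sharp-\kappa*\alpha_R\|\to0$. The measure $\kappa*\alpha_R$ has an inverse in $\M_+$ of norm at most $\|\kappa^{-1}\|\|\alpha^{-1}\|$. By a Neumann series, $a^\sharp$ is outer for large $R$, and both $\|\kappa^\sharp\|$ and $\|(\kappa^\sharp)^{-1}\|$ remain bounded.

\medskip
\noindent{\it Step 3: an approximate kernel.}
Fix $T\in[4,5)$ with $\supp K\subset(-T,T)$. Consider the even measure
\[
m=(K-\delta_0)*(\delta_0+L_R)=(K-L_R+K*L_R)-\delta_0 .
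\]
Let $K^\circ$ be the restriction of $K-L_R+K*L_R$ to $[-T,T]$. The part that is discarded tends to zero in $L^1$. Since $\|m\|$ and $\|(a^\sharp)'\|$ are bounded, \eqref{conv} gives
\[
K^\circ*a^\sharp-a^\sharp\approx m*a^\sharp\approx m*a*\alpha_R=b*\beta_R\approx b^\flat .
\]
Therefore
\[
g:=a^\sharp+b^\flat-K^\circ*a^\sharp\approx0 .
\]
This function is supported in $[-5,8]$, and it belongs to $W^{1,1}$ by \eqref{ac}. Hence $\|g\|_{W^{1,1}}\to0$.

\medskip
\noindent{\it Step 4: the exact kernel.}
By \eqref{area} and Lemma \ref{WH}\,(i), we have $\int g\,da^\sharp=0$. Lemma \ref{WH}\,(ii) gives an even function $K^e$, supported in $[-4,4]$, with $K^e*a^\sharp=g$ on $[0,4]$. The bounds of Step 2 imply that $\|K^e\|_{L^1}\to0$. Put $K^\sharp=K^\circ+K^e$. Then
\[
b^\sharp-b^\flat=K^e*a^\sharp-g .
\]
Thus $b^\sharp=b^\flat$ on $[0,4]$, and $b^\sharp\approx b^\flat$. By Step 1, the pair $(a^\sharp,K^\sharp)$ is admissible.

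It remains to check the estimates. We have $|U|\le1$, and the terms in the sums defining $a^\sharp$ and $b^\flat$ have disjoint supports. Together with $b^\sharp\approx b^\flat$, this gives \eqref{sup} for large $R$. The function $b^\flat-b$ has uniformly bounded variation, and it tends to zero in $L^1$ by dominated convergence. The same therefore holds for $b^\sharp-b$. Lastly, $a^\sharp$ differs from $a$ only on a set of measure $O(1/R)$, and the number of its linear pieces is bounded independently of $R$. This proves the assertions about the other two functions in \eqref{diff}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curve}]
Starting from Lemma \ref{start}, we apply Lemma \ref{step} repeatedly to obtain admissible pairs $(a_j,K_j)$, and we put $b_j=K_j*a_j-a_j$. The parameter $R$ is chosen as follows at the step from $j$ to $j+1$. Let $N_j$ bound the variations of the three differences \eqref{diff} for all large $R$. Pick $h_j>0$ with $\omega(1/h_j)\ge2^jN_j$. Then take $R$ so large that each difference $D$ satisfies $\|D\|_{L^1}\le2^{-j-1}h_j$. It follows that
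\[
\|\Delta_hD\|_{L^1}\le
\begin{cases}|h|N_j,&|h|\le h_j,\\ 2^{-j}h_j,&|h|>h_j.\end{cases}
\]
In both cases,
\begin{equation}\label{sumj}
\|\Delta_hD\|_{L^1}\le2^{-j}|h|\,\omega(1/|h|).
\end{equation}

The jumps of $a_j$ and $b_j$ have size at most $(12/13)^j$. By \eqref{sup}, the two sequences converge uniformly, and their limits $a$ and $b$ are therefore continuous. All these functions are supported in $[-5,8]$. Property (i) follows from (A1) and (A3). Since $\ft K_j$ is real, so is $\ft a_j\overline{\ft b_j}=(\ft K_j-1)|\ft a_j|^2$, and (ii) follows in the limit. The functions $a_0$, $b_0$, and $\sqrt{a_0(1-a_0)}$ have bounded variation, so summing \eqref{sumj} over $j$ gives (iii).
\end{proof}

\subsection{From the plane to the circle}\label{SS:lift}

We now write the curve of Proposition \ref{curve}, compressed in the vertical direction, as an average of finitely many curves on the unit circle. These curves are then traversed one after another.

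\begin{proof}[Proof of Theorem \ref{sym}]
It suffices to treat $d=1$, since $f(dx)$ then has the required properties for general $d$. Let $a,b$ be as in Proposition \ref{curve}. Choose an even positive integer $M$ such that $\eps=\pi/M$ satisfies $\eps\|b\|_{L^\infty}\le\frac12$. For $k\in\Z/2M\Z$, choose signs $\sigma_k,\tau_k\in\{\pm1\}$ with
\begin{equation}\label{signs}
\sum_{k\text{ even}}\sigma_k=\sum_{k\text{ odd}}\sigma_k=0,\qquad
\sum_{k\text{ even}}\tau_k=\sum_{k\text{ odd}}\tau_k=2 .
\end{equation}
On the set $Y=([0,1]\times\{0\})\cup(\{0\}\times[-\frac12,\frac12])$, define
\[
\Phi_k(s,t)=\begin{cases}
\sqrt{1-t^2}+it,&k\text{ even},\\[2pt]
2s-\sqrt{1-t^2}+i\big(t+2\sigma_k\sqrt{s(1-s)}\big),&k\text{ odd}.
\end{cases}
\]
Since $st=0$ on $Y$, these are continuous maps into $S^1$. They satisfy $\Phi_k(0,0)=(-1)^k$ and $\Phi_k(1,0)=1$. For $y\in[-10,10]$, put
\[
F_k(y)=\begin{cases}
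\Phi_k(a(y),\eps b(y)),&y\in[-10,2]\cup[4,9],\\[2pt]
3-y+i\tau_k\sqrt{1-(3-y)^2},&y\in[2,3],\\[2pt]
(-1)^k\sqrt{1-(4-y)^2}+i\tau_k(4-y),&y\in[3,4],\\[2pt]
(-1)^ke^{i\pi\sigma_k(y-9)},&y\in[9,10].
\end{cases}
\]
The formulas agree at $y=2,3,4,9$, and $F_k(10)=(-1)^{k+1}=F_{k+1}(-10)$. Hence
\[
f(x)=F_k(y)\quad\text{for }x=\frac\pi{20M}(20k+y)
\]
defines a continuous map $f:\T\to S^1$.

\medskip
\noindent{\it Symmetry of the spectrum:}
For each $y$, the formulas above and \eqref{signs} show that
\begin{itemize}
\item[(1)] $\Re F_k(y)$ depends only on the parity of $k$;
\item[(2)] $\sum_k(-1)^k\Im F_k(y)=0$;
\item[(3)] $\frac1{2M}\sum_kF_k(y)=a(y)+i\eps b(y)$.
\end{itemize}
For (3) on $[2,4]$, note that the mean of the $\tau_k$ is $2/M=2\eps/\pi$. With $\xi=\pi n/(20M)$, we have
\[
\ft f(n)=\frac1{40M}\int_{-10}^{10}\Big(\sum_kF_k(y)e^{-i\pi nk/M}\Big)e^{-i\xi y}\,dy .
\]
The same formula holds for $f_1=\Re f$ and $f_2=\Im f$, with $\Re F_k$ and $\Im F_k$ in place of $F_k$. If $n\not\equiv0,M\pmod{2M}$, then $\ft f_1(n)=0$ by (1). If $n\equiv M\pmod{2M}$, then $\ft f_2(n)=0$ by (2). If $n\equiv0\pmod{2M}$, then (3) gives $\ft f_1(n)=\ft a(\xi)/20$ and $\ft f_2(n)=\eps\ft b(\xi)/20$, and Proposition \ref{curve}\,(ii) applies. In every case the right-hand side of \eqref{im} vanishes. This proves \eqref{even}.

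\medskip
\noindent{\it The degree:}
We add the increments of the arguments of the $F_k$. On $[9,10]$ they are $\pi\sigma_k$, and their sum is zero. If $k$ is even, then on $[-10,9]$ the curve $F_k$ stays in the closed right half-plane and goes from $1$ to $1$. Its increment there is zero.

Let $k$ be odd. Since $Y$ is simply connected, $\Phi_k$ has a continuous argument on $Y$. From $(0,0)$ to $(1,0)$, this argument changes by $-\pi\sigma_k$. Thus the increment of the argument of $F_k$ is $-\pi\sigma_k$ on $[-10,2]$ and zero on $[4,9]$. On $[2,4]$, the curve $F_k$ goes from $1$ to $-1$ through $i\tau_k$, which contributes $\pi\tau_k$. Altogether,
\[
2\pi\deg f=\pi\sum_{k\text{ odd}}(\tau_k-\sigma_k)=2\pi .
\]

\medskip
\noindent{\it The modulus of continuity:}
On $[-10,2]$ and $[4,9]$, each $F_k$ is a Lipschitz function of $\big(a,b,\sqrt{a(1-a)}\big)$, because $|\eps b|\le\frac12$. On the remaining intervals it has bounded variation. Cutting a bounded function off to an interval adds only $O(|h|)$ to the $L^1$ norm of its difference $\Delta_h$. Since there are finitely many intervals and $\omega\ge1$ is nondecreasing, \eqref{mod} follows from Proposition \ref{curve}\,(iii).
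\end{proof}

\appendix

\section{The splitting profile}\label{ApA}

We prove Lemma \ref{profile}. The function $u$ has to return to zero between its two jumps, and yet $u'$ has to be invertible. We achieve this with a logarithmic cutoff, which has height one although its derivative is small on the Fourier side.

Let $\psi$ be the even continuous function that equals $1$ on $[0,\frac12]$, is linear on $[\frac12,1]$, and vanishes on $[1,\infty)$. Since $\|\psi\|_{L^1}\le2$ and $\|\psi''\|=8$, we have $|\ft{\psi'}(t)|\le\min(2|t|,8/|t|)$. Put
\[
\eta(y)=\frac1{64}\sum_{l=1}^{64}\psi\big(2^l(y-4)\big),\qquad w=2^{-65}.
\]
Then $0\le\eta\le1$, $\supp\eta\subset[3,5]$, and $\eta=1$ on $[4-w,4+w]$. Summing two geometric series, we get
\[
|\ft{\eta'}(\xi)|\le\frac1{64}\sum_{l=1}^{64}\min\Big(\frac{2|\xi|}{2^l},\frac{8\cdot2^l}{|\xi|}\Big)\le\frac{8+8}{64}=\frac14 .
\]
By the maximum principle for bounded analytic functions, $|\Lap(\eta')(z)|\le\frac14$ for $\Re z\ge0$.

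Let $\mu$ be the indicator of $[1,2]$, and define
\[
\alpha=\tfrac1{13}\big(12\,\delta_0+5\,\delta_4-4\mu-8\eta'\big).
\]
Then $\alpha(\R)=1$. The function $u$ equals $\frac{12}{13}$ on $[0,1]$ and decreases linearly to $\frac8{13}$ on $[1,2]$. It equals $\frac8{13}(1-\eta)$ on $[2,4)$ and $1-\frac8{13}\eta$ on $[4,\infty)$. This proves (ii), and shows that $u=0$ on $[4-w,4)$.

For $\Re z\ge0$ we have
\[
13|\Lap\alpha(z)|\ge12-5-4-2>0 .
\]
The atomic part $\alpha_\at=\frac1{13}(12\,\delta_0+5\,\delta_4)$ is invertible in $\M_+$ by a Neumann series. Moreover, $\alpha_\at^{-1}*\alpha=\delta_0+k$ with $k\in L^1\cap\M_+$. Proposition \ref{PW} therefore shows that $\alpha$ is invertible in $\M_+$.

It remains to find $L$. On $[0,\infty)$, let $v_+(y)=\frac5{13}(y-4+w)/w$ for $y\in[4-w,4)$, and let $v_+=0$ elsewhere. Then $uv_+=0$. Let $\beta_+=-v_+'$, a measure on $(0,\infty)$ whose only atom is $\frac5{13}\delta_4$. Let $c_+$ be the restriction of $\check\alpha*\beta_+$ to $(0,\infty)$, and put
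\[
c=\delta_0+c_++\check c_+ .
\]
Since $\alpha$ vanishes on $[4-w,4)$,
\[
c_+(\R)=\int\beta_+((y,\infty))\,d\alpha(y)=\int v_+\,d\alpha=0 .
\]
Thus $c$ is even and $c(\R)=1$. Its atomic part is
\[
\delta_0+\tfrac{60}{169}(\delta_4+\delta_{-4})=\alpha_\at*\check\alpha_\at ,
\]
and the rest of $c$ is absolutely continuous. Hence $c-\alpha*\check\alpha\in L^1$, and
\[
L=\alpha^{-1}*\check\alpha^{-1}*(c-\alpha*\check\alpha)
\]
is an even integrable function. We obtain $\beta=\alpha+L*\alpha=\check\alpha^{-1}*c$. In particular $\beta(\R)=1$, which completes the proof of (i).

The measures $c$ and $\check\alpha*\beta_+$ agree on $(0,\infty)$, and $\check\alpha^{-1}$ is supported in $(-\infty,0]$. It follows that $\beta=\beta_+$ on $(0,\infty)$, and so $v=v_+$ on $[0,\infty)$. Since $u=0$ on $(-\infty,0)$, this proves (iii). \qed

\end{document}
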